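\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{fakt}[tw]{Fact}
\newtheorem{question}[tw]{Question}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{remark}[tw]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The hyperplane problem for uniform homeomorphisms]{The hyperplane problem for uniform homeomorphisms of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C35, 54E15, 46E10}
\keywords{Function spaces; pointwise topology; uniform embeddings; hyperplane problem; few operators}

\begin{abstract}
We construct, in ZFC, an infinite separable compact space $K$ such that $C_p(K)$ is not uniformly homeomorphic to $C_p(K)\times\RR$. This solves the uniform version of Arhangel'skii's hyperplane problem for compact spaces; the linear version was solved by Marciszewski in 1997. In fact, for $m>n$, not even the unit ball of $C(K)\times\RR^m$, with the pointwise uniformity, embeds uniformly into $C_p(K)\times\RR^n$. Consequently, $C_p(K)$ does not embed uniformly into any of its proper closed linear subspaces.
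\end{abstract}
\maketitle

\section{Introduction}

The symbol $C_p(X)$ stands for the vector space $C(X)$ of continuous real functions on a Tychonoff space $X$, with the topology and the uniformity inherited from $\RR^X$. A \textit{uniform embedding} is a uniformly continuous injection whose inverse is uniformly continuous on the range. Spaces $X$ and $Y$ are \textit{$u$-equivalent} if $C_p(X)$ and $C_p(Y)$ are uniformly homeomorphic.

Arhangel'skii asked whether $C_p(X)$ is linearly homeomorphic to $C_p(X)\times\RR$ for every infinite, or every infinite compact, space $X$ (see \cite{A}, \cite{M}). This is the counterpart of Banach's hyperplane problem, which was solved by Gowers \cite{Gow}. The answer is positive if $X$ is not pseudocompact, if it contains a nontrivial convergent sequence, or if it is a product of two infinite spaces (see \cite{BKS}, \cite{KMSZ}). In general it is negative: Marciszewski \cite{M} gave a compact counterexample. Later Koszmider \cite{Ko} found a compact space $K$ for which even the Banach space $C(K)$ is not isomorphic to its hyperplanes; see also Plebanek \cite{P}.

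These results concern linear maps, and uniform homeomorphisms are far more flexible. Gul'ko \cite{Gu1} showed that all infinite countable compacta are $u$-equivalent, although their function spaces have uncountably many linear types. His method was developed by G\'orak \cite{Gor}, and then by G\'orak, Krupski and Marciszewski \cite{GKM}, who used it to identify $C_p(X)$ uniformly with its square for every infinite zero-dimensional Polish space $X$. A basic step in these constructions is to discard one real coordinate (cf.\ \cite[Section 2]{GKM}). It is therefore natural to ask whether uniform homeomorphisms can always discard it, at least over a compact space. As far as we know, this has remained open. We show that they cannot.

\begin{tw}\label{main}
There is an infinite separable compact space $K$ such that, for all integers $m>n\geq 0$, the set
$$\{f\in C_p(K):\|f\|\leq 1\}\times[-1,1]^m$$
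admits no uniform embedding into $C_p(K)\times\RR^n$.
\end{tw}

Here $\|\cdot\|$ is the supremum norm. No additional set-theoretic axioms are used.

\begin{wn}\label{cor}
The space $K$ has the following properties.
\begin{itemize}
\item[(a)] No two of the spaces $C_p(K)\times\RR^n$, $n\geq0$, are uniformly homeomorphic. In particular, adding one isolated point to $K$ changes its $u$-equivalence class.
\item[(b)] $C_p(K)$ does not embed uniformly into any of its proper closed linear subspaces.
\item[(c)] If $\Phi:[-1,1]^K\times[-1,1]\to\RR^K$ is a continuous map of the Tychonoff cube, and $\Phi(f,t)\in C(K)$ whenever $f\in C(K)$, then $\Phi$ is not one-to-one.
\end{itemize}
\end{wn}

Let us explain where the difficulty lies. The negative results on squares in \cite{vMPP} and \cite{KM} rest on the rigidity of uncountable pieces of the underlying space. Here the two underlying spaces differ by a single point, and there is a bijection between them that is the identity outside a countable discrete set. In the linear theory one can use the Fredholm index, because every operator on a Koszmider space is a small perturbation of a multiplication. For uniformly continuous maps there is no such index at hand, and on every compactification of $\omega$ there are maps that are far from acting point by point (Remark \ref{example}). We prove that, for our $K$, every uniformly continuous map does act almost point by point near a generic function. The Borsuk--Ulam theorem then takes the place of the index.

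The space $K$ is obtained by adding functions one at a time while promising that certain others will never be added. This scheme, and the use of almost disjoint families to keep the promises, come from Haydon \cite{H} and Koszmider \cite{Ko}; a transfinite construction is also used in \cite{M}. Those papers handle linear maps. We need to add sums of series whose terms overlap and are chosen adaptively, and we keep the promises by averaging over branches of a tree.

Section 2 collects notation and two elementary facts. The space $K$ is constructed in Section 3. Section 4 describes uniformly continuous maps into $C_p(K)$. In Section 5 we show that certain finite sets can be surrounded by bump functions with a bounded sum. The main theorem is proved in Section 6.

\section{Preliminary facts and definitions}

In this section $X$ is a compact Hausdorff space. For a map $\varphi:C_p(X)\to C_p(Y)$ and $y\in Y$ we write $\varphi_y(f)=\varphi(f)(y)$. The following notion is a variant of the support introduced by Gul'ko \cite{Gu2} (cf.\ \cite{MP}, \cite[Section 3]{GKM}).

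\begin{df}
Let $u:C_p(X)\to\RR$ be uniformly continuous and let $\e>0$. A pair $(L,\delta)$, where $L\subseteq X$ is finite and $\delta>0$, \textit{controls $u$ up to $\e$} if $|u(f)-u(g)|\leq\e$ whenever $|f-g|<\delta$ on $L$. A point $x\in X$ is \textit{$\e$-essential} for $u$ if, for every finite $L\subseteq X\setminus\{x\}$, there are $f,g$ that agree on $L$ and satisfy $|u(f)-u(g)|>\e$. We let $\supp u$ be the set of points that are $\e$-essential for some $\e>0$.
\end{df}

\begin{fakt}\label{support}
The set $\supp u$ is countable, and for every $\e>0$ some pair $(L,\delta)$ with $L\subseteq\supp u$ controls $u$ up to $\e$. Hence $u(f_k)-u(g_k)\to0$ whenever $f_k-g_k\to0$ pointwise on $\supp u$.
\end{fakt}

\begin{proof}
If $(L,\delta)$ controls $u$ up to $\e$, then $L$ contains all $\e$-essential points. So $\supp u$ is countable.

Let $(L,\delta)$ control $u$ up to $\e/2$, and write $L\setminus\supp u=\{x_1,\dots,x_q\}$. For each $i\leq q$ there is a finite set $L_i\not\ni x_i$ such that the values of $u$ at functions agreeing on $L_i$ differ by at most $\e/2q$. Suppose that $|f-g|<\delta$ on $L\cap\supp u$. Modify $g$ in $q$ steps: in step $i$, change the value at $x_i$ to $f(x_i)$ and keep the values on $(L\cup L_i)\setminus\{x_i\}$. The resulting function $h$ satisfies $|u(h)-u(g)|\leq\e/2$ and $|f-h|<\delta$ on $L$. Thus $|u(f)-u(g)|\leq\e$.
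\end{proof}

\begin{fakt}\label{petals}
Let $L,P_1,P_2,\dots$ be pairwise disjoint finite subsets of $X$, with $|P_k|=q\geq1$ for all $k$. Then some subsequence of $(P_k)$ has pairwise disjoint neighborhoods that miss $L$.
\end{fakt}

\begin{proof}
Enumerate each $P_k$ as a point of $X^q$, and let $Z$ be the set of coordinates of a cluster point of this sequence. Choose $k_1<k_2<\dots$ and closed neighborhoods $N_i$ of $P_{k_i}$ that miss $Z\cup L\cup\bigcup_{l<i}N_l$. This is possible because infinitely many $P_k$ lie in the neighborhood $X\setminus\bigcup_{l<i}N_l$ of $Z$, and only finitely many meet $Z$.
\end{proof}

We call a countable family $(d_i)$ of real functions on a set \textit{summable} if the function $\sum_i|d_i|$ is bounded. For continuous functions it suffices to check this on a dense set. In $C(X)$ these are the weakly unconditionally Cauchy series; their pointwise sums need not be continuous.

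We use the Borsuk--Ulam theorem in the following form. If $Q=\prod_{i\leq p}[-r_i,r_i]$ with all $r_i>0$, and $q<p$, then for every continuous $\Psi:Q\to\RR^q$ there is a point $t$ on the boundary of $Q$ with $\Psi(t)=\Psi(-t)$.

\section{The space $K$}

Let $T=2^{<\omega}$ be the binary tree. The immediate successors of $s\in T$ are $s0$ and $s1$. The elements $\tau\in2^\omega$ are called branches, and $\tau|k$ is the initial segment of $\tau$ of length $k$. Every closed unital subalgebra of $\ell_\infty$ containing $c_0$ is the algebra $C(K)$ of a compactification $K$ of the discrete space $\omega$. We identify functions in $C(K)$ with their restrictions to $\omega$.

\begin{df}
A \textit{test} consists of a number $\e>0$, a summable family $(d_s)_{s\in T}$ in $\ell_\infty$, points $n_s\in\omega$ and numbers $c_s\in\RR$, subject to the two conditions below. For a branch $\tau$ we put $f_\tau=\sum_kd_{\tau|k}\in\ell_\infty$, the sum being taken coordinatewise.
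\begin{itemize}
\item[(T1)] $|c_{s0}-c_{s1}|\geq\e$ for every $s\in T$.
\item[(T2)] $\sup\{|f_\tau(n_s)-f_{\tau'}(n_s)|:\tau,\tau'\text{ extend }s\}\to0$ as $|s|\to\infty$.
\end{itemize}
For a test, a branch $\tau$ and $g\in\ell_\infty$ we define
$$\Delta_\tau(g)=\sup_k|g(n_{\tau|k})-c_{\tau|(k+1)}|\in[0,\infty].$$
\end{df}

The function $\Delta_\tau$ is convex, and $\Delta_\tau(g)\leq\Delta_\tau(h)+\|g-h\|$. In applications, the numbers $c_s$ predict the values at the points $n_s$ of the image of $f_\tau$ under a map that we wish to rule out.

\begin{tw}\label{space}
There is a compactification $K$ of $\omega$ with the following property. For every test with all $d_s$ in $C(K)$, and every countable $Z\subseteq K$, there is a branch $\tau$ such that
\begin{itemize}
\item[(a)] $f_\tau\in C(K)$ and $f_\tau(x)=\sum_kd_{\tau|k}(x)$ for all $x\in Z$;
\item[(b)] $\Delta_\tau(g)\geq\e/3$ for all $g\in C(K)$.
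\end{itemize}
\end{tw}

\begin{proof}
There are $\cc$ tests. List them as $(\mathcal T_\alpha)_{\alpha<\cc}$ so that each occurs cofinally often. Let $\e_\alpha$ and $\Delta^\alpha$ refer to $\mathcal T_\alpha$.

We construct an increasing chain of closed unital subalgebras $\A_\alpha\subseteq\ell_\infty$, where $\A_\alpha$ has density at most $|\alpha|+\omega$. We start with the algebra of convergent sequences, and at limit stages we take the closure of the union. Call $\alpha$ \textit{active} if all functions $d_s$ of $\mathcal T_\alpha$ lie in $\A_\alpha$. If $\alpha$ is not active, put $\A_{\alpha+1}=\A_\alpha$. If it is active, we choose a branch $\tau_\alpha$ different from those chosen earlier, and let $\A_{\alpha+1}$ be the closed algebra generated by $\A_\alpha$ and the function $f_{\tau_\alpha}$ of $\mathcal T_\alpha$. We require that
\begin{equation}\label{promise}
\Delta^\beta_{\tau_\beta}(g)\geq\e_\beta/3\quad\text{for all }g\in\A_\alpha\text{ and all active }\beta<\alpha.
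\end{equation}
This condition passes to limit stages, so we only need to find $\tau_\alpha$.

Fix a dense set $E\subseteq\A_\alpha$ of size less than $\cc$, and let $C$ be a bound for $\sum_s|d_s|$ in $\mathcal T_\alpha$. The functions $P(f_\tau)$, where $P$ is a polynomial with coefficients in $E$, are dense in the algebra generated by $\A_\alpha$ and $f_\tau$. Hence, if the choice $\tau_\alpha=\tau$ violates \eqref{promise} for $\A_{\alpha+1}$, then
\begin{equation}\label{bad}
\Delta^\beta_{\tau_\beta}(P(f_\tau))\leq q
\end{equation}
for some active $\beta\leq\alpha$, some such $P$ and some rational $q<\e_\beta/3$. There are fewer than $\cc$ triples $(\beta,P,q)$. It is therefore enough to show that each triple satisfies \eqref{bad} for only finitely many $\tau$. Fix a triple, and choose $M$ such that $|P(f)-P(g)|\leq M|f-g|$ pointwise whenever $\|f\|,\|g\|\leq C$.

{\bf Case 1.} $\beta<\alpha$. Suppose that \eqref{bad} holds for distinct branches $\tau^1,\dots,\tau^N$. Take $k$ such that the nodes $\tau^i|k$ are distinct, and put $h_i=\sum_{l<k}d_{\tau^i|l}\in\A_\alpha$. The nodes $\tau^i|l$ with $i\leq N$ and $l\geq k$ are all different, so
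\begin{equation}\label{tails}
\sum_{i\leq N}|f_{\tau^i}-h_i|\leq C\quad\text{on }\omega.
\end{equation}
Thus $g=\frac1N\sum_iP(h_i)\in\A_\alpha$ lies within $MC/N$ of $\frac1N\sum_iP(f_{\tau^i})$. By \eqref{promise} and convexity,
$$\e_\beta/3\leq\Delta^\beta_{\tau_\beta}(g)\leq q+MC/N.$$
This bounds $N$.

{\bf Case 2.} $\beta=\alpha$, so that $\tau_\beta=\tau$ in \eqref{bad}. Suppose that \eqref{bad} holds for a branch $\tau$ extending $s0$ and a branch $\tau'$ extending $s1$. Then
$$\e_\alpha\leq|c_{s0}-c_{s1}|\leq 2q+M|f_\tau(n_s)-f_{\tau'}(n_s)|.$$
Since $2q<\e_\alpha$, condition (T2) bounds the length of $s$. So only finitely many branches satisfy \eqref{bad}.

This completes the construction. As $\cc$ has uncountable cofinality, the algebra $\bigcup_\alpha\A_\alpha$ is closed; we define $K$ by $C(K)=\bigcup_\alpha\A_\alpha$. For the same reason, a test with all $d_s$ in $C(K)$ is treated at uncountably many active stages. This gives uncountably many branches $\tau$ that satisfy $f_\tau\in C(K)$ and (b).

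For such a branch and $x\in K$, put $\rho_\tau(x)=f_\tau(x)-\sum_kd_{\tau|k}(x)$. Given finitely many of these branches, inequality \eqref{tails} extends to $K$ by continuity. Letting $k\to\infty$ we obtain $\sum_i|\rho_{\tau^i}(x)|\leq C$. Hence, for each $x$, only countably many of the numbers $\rho_\tau(x)$ are nonzero. So one of the branches also satisfies (a).
\end{proof}

From now on $K$ is this space, $F$ is a finite discrete space, and $X=K\oplus F$. Thus $C_p(X)=C_p(K)\times\RR^F$. Theorem \ref{space} applies equally to functions $d_s\in C(X)$ and countable sets $Z\subseteq X$: on $F$ we simply define $f_\tau$ by the absolutely convergent series.

\begin{wn}\label{subseries}
For every summable sequence $(d_k)$ in $C(X)$ and every countable $Z\subseteq X$, there are an infinite set $b\subseteq\N$ and a function $D\in C(X)$ such that $D(x)=\sum_{k\in b}d_k(x)$ for all $x\in Z\cup\omega\cup F$.
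\end{wn}

\begin{proof}
Reindex the sequence by $T$. Put $\e=1$, $n_s=0$ for all $s$, and $c_\emptyset=c_{s0}=0$, $c_{s1}=1$. Condition (T2) holds because $\sum_s|d_s(0)|<\infty$. Now apply Theorem \ref{space}(a).
\end{proof}

\section{Uniformly continuous maps into $C_p(K)$}

\begin{df}
A \textit{system} is a sequence $(\Gamma_k)_{k\geq1}$ of finite subsets of $C(X)$, each containing $0$, such that the sequence of functions $\max_{d\in\Gamma_k}|d|$ is summable. A \textit{string} is a finite sequence $\sigma=(\gamma_1,\dots,\gamma_k)$ with $\gamma_i\in\Gamma_i$. Its sum $\gamma_1+\dots+\gamma_k$ is denoted by $\widehat\sigma$.
\end{df}

The next lemma says that, beyond a suitable string, the value of $\varphi(f)$ at a point is almost determined by the value of $f$ at that point.

\begin{lem}\label{generic}
Let $\varphi:C_p(X)\to C_p(K)$ be uniformly continuous and let $(\Gamma_k)$ be a system. For every string $\sigma_\emptyset$ and every $\e>0$ there are a string $\sigma$ extending $\sigma_\emptyset$ and a number $\delta>0$ such that
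\begin{equation}\label{diag}
|\widehat\pi(y)-\widehat\rho(y)|<\delta\ \Longrightarrow\ |\varphi_y(\widehat\pi)-\varphi_y(\widehat\rho)|\leq\e
\end{equation}
for all $y\in K$ and all strings $\pi,\rho$ extending $\sigma$.
\end{lem}

\begin{proof}
Suppose that this fails for $\sigma_\emptyset$ and $\e$. Put $u_k=\max_{d\in\Gamma_k}|d|$. We define strings $\sigma_s$, $s\in T$, treating the nodes one at a time, shorter ones first. Along the way we keep an integer $m$ that is at least the length of every string defined so far.

To treat $s$, pad $\sigma_s$ with zeros to length $m$. For the padded string and $\delta=2^{-|s|}$, condition \eqref{diag} fails. So it has extensions $\sigma_{s0},\sigma_{s1}$ such that, at some point $n_s\in K$,
$$|\widehat\sigma_{s0}(n_s)-\widehat\sigma_{s1}(n_s)|<2^{-|s|}\quad\text{and}\quad|c_{s0}-c_{s1}|>\e,$$
where $c_{si}=\varphi_{n_s}(\widehat\sigma_{si})$. Both inequalities are strict, so we may take $n_s\in\omega$. Choose $(L_s,\delta_s)$ controlling $\varphi_{n_s}$ up to $\e/4$, with $n_s\in L_s$ and $\delta_s\leq2^{-|s|}$. Finally, increase $m$ so that it exceeds the lengths of $\sigma_{s0}$ and $\sigma_{s1}$, and so that $\sum_{k>m}u_k<\delta_s$ on $L_s$.

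Put $c_\emptyset=0$, $d_\emptyset=\widehat\sigma_\emptyset$ and $d_{si}=\widehat\sigma_{si}-\widehat\sigma_s$. Different nodes $s$ use disjoint intervals of indices $k$ for $d_{s0}$ and $d_{s1}$. Therefore $\sum_s|d_s|\leq2\sum_ku_k$, and $(d_s)$ is summable. By the choice of $m$, every branch $\tau$ extending $si$ satisfies
\begin{equation}\label{close}
\Big|\sum_kd_{\tau|k}(x)-\widehat\sigma_{si}(x)\Big|<\delta_s\quad\text{for }x\in L_s.
\end{equation}
In particular, the supremum in (T2) is at most $3\cdot2^{-|s|}$, and we have a test.

Take $\tau$ given by Theorem \ref{space} for $Z=\bigcup_sL_s$. By (a) and \eqref{close}, whenever $\tau$ extends $si$ we have $|f_\tau-\widehat\sigma_{si}|<\delta_s$ on $L_s$, and hence $|\varphi_{n_s}(f_\tau)-c_{si}|\leq\e/4$. So the function $g=\varphi(f_\tau)\in C(K)$ satisfies $\Delta_\tau(g)\leq\e/4$. This contradicts (b).
\end{proof}

\begin{remark}\label{example}
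Passing to an extension of $\sigma_\emptyset$ is necessary, whatever the compactification of $\omega$. Let $M_n(f)=\max_{i\leq n}|f(i)|$ and $M_{-1}(f)=0$. Define $\varphi(f)(n)=M_n(f)-M_{n-1}(f)$ for $n\in\omega$, and let $\varphi(f)$ vanish off $\omega$. Then $\varphi(f)\in c_0$, and $\varphi$ is uniformly continuous. For all $m<n$ we have $\varphi_n(\chi_{\{n\}})=1$, while $\varphi_n(\chi_{\{m,n\}})=0$.
\end{remark}

\begin{tw}\label{diagonal}
For every uniformly continuous map $\varphi:C_p(X)\to C_p(K)$ there is a countable set $S\subseteq K$ such that $\supp\varphi_y\subseteq S\cup F\cup\{y\}$ for all $y\in K$.
\end{tw}

\begin{proof}
Suppose not. Since each support is countable, we can choose distinct points $x_\alpha\in K$ and distinct points $y_\alpha\in K$, $\alpha<\omega_1$, with $x_\alpha\in\supp\varphi_{y_\alpha}\setminus\{y_\alpha\}$. Below we repeatedly pass to uncountable subfamilies.

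We may assume that, for a single $\e>0$, each $x_\alpha$ is $4\e$-essential for $\varphi_{y_\alpha}$. We may also assume that $(L_\alpha,\delta)$ controls $\varphi_{y_\alpha}$ up to $\e$, where $x_\alpha,y_\alpha\in L_\alpha$, and where $\delta$ and $|L_\alpha|$ do not depend on $\alpha$. Choose $f_\alpha,g_\alpha\in C(X)$ that agree on $L_\alpha\setminus\{x_\alpha\}$ and satisfy
$$|\varphi_{y_\alpha}(f_\alpha)-\varphi_{y_\alpha}(g_\alpha)|>4\e.$$
We may assume that these functions are uniformly bounded. By the $\Delta$-system lemma, we may assume that the sets $L_\alpha$ form a $\Delta$-system whose root $L$ contains no $x_\alpha$ and no $y_\alpha$. Finally, as $\RR^L$ is separable, we may assume that there is $h\in C(X)$ with $|f_\alpha-h|<\delta$ on $L$ for all $\alpha$.

By Fact \ref{petals} there are distinct indices $\alpha_k$ such that the sets $P_k=L_{\alpha_k}\setminus L$ have pairwise disjoint neighborhoods $N_k$ missing $L$. Choose uniformly bounded functions $d_k,d_k'\in C(X)$ that vanish off $N_k$ and satisfy $h+d_k=f_{\alpha_k}$ and $h+d'_k=g_{\alpha_k}$ on $P_k$. Then the sets $\Gamma_k=\{0,d_k,d'_k\}$ form a system.

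Let $\sigma$ be any string, let $k-1$ be its length, and put $y=y_{\alpha_k}$. The functions $h+\widehat\sigma+d_k$ and $h+\widehat\sigma+d'_k$ agree at $y$. On $L_{\alpha_k}$ they differ by less than $\delta$ from $f_{\alpha_k}$ and $g_{\alpha_k}$, respectively. So the values of $\varphi_y$ at these two functions differ by more than $2\e$. This contradicts Lemma \ref{generic} for the map $f\mapsto\varphi(h+f)$.
\end{proof}

\section{Bump functions with a bounded sum}

In this section $(B_k)$ is a sequence of finite subsets of $X$, and $(r_k)$ is a nonincreasing sequence of lower semicontinuous functions $r_k:X\to[0,1]$ converging pointwise to $0$. The union of the sets $B_k$ may be dense in itself, so we cannot expect to surround them by disjoint bumps. We show that bumps of height $r_k$ can nevertheless be made summable along a subsequence.

\begin{lem}\label{avoid}
For every $a\in X$, every $\e>0$ and every infinite $b\subseteq\N$, there is a neighborhood $N$ of $a$ such that $r_k\leq\e$ on $N\cap B_k$ for infinitely many $k\in b$.
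\end{lem}

\begin{proof}
Put $H_k=\{x\in B_k:r_k(x)>\e\}$ and $H=\bigcup_kH_k$. Call $x\in X$ a \textit{limit} if each neighborhood of $x$ meets $H_k$ for all but finitely many $k\in b$. We may shrink $b$, and it suffices to show that for the smaller set there are no limits.

Consider the countably many points of $H$ in turn. If the current point has a neighborhood that misses $H_k$ for infinitely many $k\in b$, keep only those $k$. After a diagonalization, each point of $H$ is either a limit or has a neighborhood meeting only finitely many $H_k$, $k\in b$.

The set $\Lambda$ of all limits is closed. Suppose that it is nonempty. The sets $X_m=\{x:r_m(x)\leq\e\}$ are closed and cover $X$. By the Baire theorem there are $m$ and an open set $O$ with $\emptyset\neq O\cap\Lambda\subseteq X_m$. Fix $z\in O\cap\Lambda$.

For $k\geq m$ the finite set $P_k=H_k\cap O$ misses $X_m$, so it contains no limit. Hence it has a closed neighborhood that misses $z$ and meets only finitely many $H_l$, $l\in b$. We can therefore choose $k_1<k_2<\dots$ in $b$ such that the sets $P_{k_i}$ have pairwise disjoint neighborhoods missing $z$. Take continuous functions $d_i:X\to[0,1]$ that vanish off these neighborhoods and equal $1$ on $P_{k_i}$.

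Apply Corollary \ref{subseries} with $Z=H\cup\{z\}$. We get $D\in C(X)$ such that $D(z)=0$, and $D=1$ on $P_{k_i}$ for infinitely many $i$. The neighborhood $O\cap\{D<1\}$ of $z$ then misses infinitely many $H_k$, $k\in b$. This is a contradiction.
\end{proof}

\begin{lem}\label{bumps}
There are integers $k_1<k_2<\dots$, with $k_1$ as large as we please, and continuous functions $e_{i,x}:X\to[0,1]$, $x\in B_{k_i}$, with the following properties. For each $i$ the functions $e_{i,x}$ have disjoint supports and $e_{i,x}(x)=1$. Moreover, the functions $u_i=\sum_{x\in B_{k_i}}r_{k_i}(x)e_{i,x}$ satisfy:
\begin{itemize}
\item[(i)] $\sum_iu_i\leq2$;
\item[(ii)] if $x\in B_{k_i}$ and $r_{k_i}(x)=1$, then $u_l(x)=0$ for all $l<i$.
\end{itemize}
\end{lem}

\begin{proof}
Start with any $k_1$ and with $b_0=\N$. Given $k_i$, apply Lemma \ref{avoid} successively to the points of $B_{k_i}$. This yields a closed neighborhood $N_i$ of $B_{k_i}$ and an infinite set $b_i\subseteq b_{i-1}$ such that $r_k\leq2^{-i}$ on $N_i\cap B_k$ for all $k\in b_i$. Take $k_{i+1}>k_i$ in $b_i$. Then
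\begin{equation}\label{small}
r_{k_i}(x)\leq2^{-l}\quad\text{whenever }l<i\text{ and }x\in B_{k_i}\cap N_l.
\end{equation}
Choose the functions $e_{i,x}$ with disjoint supports and with $e_{i,x}(x)=1$, so that $e_{i,x}$ vanishes off $N_i$ and on every $N_l$, $l<i$, that does not contain $x$. Property (ii) follows from \eqref{small}.

Suppose that $l<i$ and that both $u_l(z)$ and $u_i(z)$ are positive. Then $z\in N_l$, and $e_{i,x}(z)>0$ for exactly one $x$. This $x$ must lie in $N_l$, so $u_i(z)\leq2^{-l}$ by \eqref{small}. Applying this to consecutive positive terms of the series gives $\sum_iu_i(z)\leq1+\sum_{l\geq1}2^{-l}=2$.
\end{proof}

\section{Uniform embeddings}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=K\oplus F$ and $Y=K\oplus F'$, where $|F|=m>n=|F'|$. Put $\BB=\{f\in C_p(X):\|f\|\leq2\}$. After rescaling, it is enough to show that there is no uniform embedding $\varphi:\BB\to C_p(Y)$. Suppose that there is one. Composing it with the truncation of functions to $[-2,2]$, we extend $\varphi$ to a uniformly continuous map on all of $C_p(X)$.

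There is a countably infinite set $S\subseteq K$ with the following properties.
\begin{itemize}
\item[(S1)] $\supp\varphi_y\subseteq S\cup F\cup(\{y\}\cap K)$ for every $y\in Y$.
\item[(S2)] For every $x\in S\cup F$ and $\e>0$ there are a finite set $A\subseteq S\cup F'$ and $\delta>0$ such that $|f(x)-g(x)|<\e$ whenever $f,g\in\BB$ and $|\varphi(f)-\varphi(g)|<\delta$ on $A$.
\end{itemize}
Indeed, Theorem \ref{diagonal} and Fact \ref{support} give (S1), and this property survives enlarging $S$. Since $\varphi^{-1}$ is uniformly continuous on $\varphi(\BB)$, countably many enlargements give (S2).

Let $S_k$ consist of the first $k$ points in a fixed enumeration of $S$. For $x\in X$, let $w_k(x)$ be the supremum of $|f(x)-g(x)|$ over all $f,g\in\BB$ such that
\begin{equation}\label{wk}
|\varphi(f)-\varphi(g)|<1/k\quad\text{on }S_k\cup F'\cup(\{x\}\cap K).
\end{equation}
For fixed $f$ and $g$, the set of points $x$ satisfying \eqref{wk} is open. Hence $w_k$ is lower semicontinuous. Clearly $w_{k+1}\leq w_k$.

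\medskip
{\bf Claim 1.} $w_k\to0$ pointwise on $X$.
\medskip

For $x\in F$ this follows from (S2). Let $x\in K$ and $\e>0$. There are a finite set $L\subseteq Y$ and $\eta>0$ such that $|f(x)-h(x)|\leq\e$ whenever $f,h\in\BB$ and $|\varphi(f)-\varphi(h)|<\eta$ on $L$. Put $L'=L\setminus(S\cup F'\cup\{x\})$. By (S1) and Fact \ref{support}, there are a finite set $B\subseteq S\cup F$ and $\delta>0$ such that $(B\cup(\{y\}\cap K),\delta)$ controls $\varphi_y$ up to $\eta/3$ for every $y\in L$. By (S2) we can take $k$ so large that $1/k<\eta/3$, that $L\cap S\subseteq S_k$, and that \eqref{wk} implies $|f-g|<\delta$ on $B$.

Let $f,g\in\BB$ satisfy \eqref{wk}. Choose $h\in\BB$ equal to $f$ on $L'$ and equal to $g$ on $B\cup(L\cap S)\cup\{x\}$. If $y\in L'$, then $|h-f|<\delta$ on $B\cup\{y\}$, so $|\varphi_y(h)-\varphi_y(f)|\leq\eta/3$. If $y\in L\setminus L'$, then $h=g$ on $B\cup(\{y\}\cap K)$, so
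$$|\varphi_y(h)-\varphi_y(f)|\leq|\varphi_y(h)-\varphi_y(g)|+|\varphi_y(g)-\varphi_y(f)|\leq\eta/3+1/k<\eta.$$
It follows that $|f(x)-g(x)|=|f(x)-h(x)|\leq\e$. Thus $w_k(x)\leq\e$, which proves Claim 1.

\medskip
Put $r_k=\min(1,w_k+1/k)$ and $B_k=S_k\cup F$. Apply Lemma \ref{bumps}, with $k_1$ so large that $r_{k_1}<1$ on $F$. We obtain $k_i$, $e_{i,x}$ and $u_i$.

\medskip
{\bf Claim 2.} If $f\in C(X)$ and $|f|\leq\sum_{l<i}u_l$, then there are $d\in C(X)$ and $y\in S$ such that
$$|d|\leq u_i,\qquad d(y)=1,\qquad\sum_{l<i}u_l(y)=0,\qquad\varphi_y(f+d)=\varphi_y(f-d).$$

Write $k=k_i$. For $t$ in the cube $Q=\prod_{x\in B_k}[-r_k(x),r_k(x)]$, put $d_t=\sum_xt_xe_{i,x}$. Then $|d_t|\leq u_i$, so $f\pm d_t\in\BB$. Consider the continuous map that sends $t\in Q$ to the restriction of $\varphi(f+d_t)$ to $S_k\cup F'$. The cube has dimension $k+m$, while the target has dimension $k+n$. By the Borsuk--Ulam theorem, there are $t\in Q$ and $y\in B_k$ such that $|t_y|=r_k(y)$ and
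$$\varphi(f+d_t)=\varphi(f-d_t)\quad\text{on }S_k\cup F'.$$
Since $\{y\}\cap K\subseteq S_k$, the definition of $w_k$ gives $2r_k(y)\leq w_k(y)$. This forces $r_k(y)=1$. Hence $y\notin F$, so $y\in S_k$, and Lemma \ref{bumps}(ii) gives $u_l(y)=0$ for $l<i$. One of the functions $d=\pm d_t$ is as required. Claim 2 is proved.

\medskip
We now define a system $(\Gamma_i)$ with $|d|\leq u_i$ for all $d\in\Gamma_i$. Suppose that $\Gamma_1,\dots,\Gamma_{i-1}$ are given. For each string $\sigma$ of length $i-1$, apply Claim 2 to $f=\widehat\sigma$ and call the results $d_\sigma$ and $y_\sigma$. Let $\Gamma_i$ consist of $0$ and all the functions $\pm d_\sigma$.

Next we apply Lemma \ref{generic} to $\varphi$ followed by restriction to $K$. We choose strings $\sigma_1,\sigma_2,\dots$, each properly extending the previous one, and numbers $\delta_j>0$, such that \eqref{diag} holds for $\sigma_j$ with $\e=1/j$ and $\delta=\delta_j$. Write $d_j=d_{\sigma_j}$ and $y_j=y_{\sigma_j}$, and let $i_j-1$ be the length of $\sigma_j$. Thus $\pm d_j\in\Gamma_{i_j}$. Padding $\sigma_j$ with sufficiently many zeros before extending it to $\sigma_{j+1}$, we can also ensure that
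\begin{equation}\label{late}
\sum_{i\geq i_{j+1}}u_i(y_j)<1/j.
\end{equation}

The sequence $(d_j)$ is summable. Apply Corollary \ref{subseries} to it with $Z=S$, obtaining $b$ and $D$. For each $j$ define
$$G_j^\pm=\widehat\sigma_j\pm\Big(D-\sum_{l\in b,\ l<j}d_l\Big)\in C(X).$$
On $S\cup\omega\cup F$ we have $G_j^\pm=\widehat\sigma_j\pm\sum_{l\in b,\,l\geq j}d_l$. In particular, $G^\pm_j\in\BB$. The partial sums of this series are sums of strings extending $\sigma_j$.

Fix $j$ and a sign, and let $l\in b$ with $l\geq j$. At the point $y_l$, all $u_i$ with $i<i_l$ vanish, and $d_l(y_l)=1$. So the function $\widehat\sigma_l\pm d_l$, which is also the sum of a string extending $\sigma_j$, takes the value $\pm1$ at $y_l$. By \eqref{late}, the function $G_j^\pm$ and all sufficiently long partial sums of its series take values within $1/l$ of $\pm1$ at $y_l$.

If moreover $1/l<\delta_j$, then \eqref{diag} applies to these partial sums and $\widehat\sigma_l\pm d_l$. Since $\supp\varphi_{y_l}\subseteq S\cup F$, Fact \ref{support} lets us pass to the limit, and we obtain
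$$|\varphi_{y_l}(G_j^\pm)-\varphi_{y_l}(\widehat\sigma_l\pm d_l)|\leq1/j.$$
But $\varphi_{y_l}(\widehat\sigma_l+d_l)=\varphi_{y_l}(\widehat\sigma_l-d_l)$ by Claim 2. Consequently, for all large $l\in b$,
$$|\varphi(G_j^+)(y_l)-\varphi(G_j^-)(y_l)|\leq2/j\quad\text{and}\quad|G_j^+(y_l)-G_j^-(y_l)-2|\leq2/l.$$

Let $p\in K$ be a cluster point of the sequence $(y_l)_{l\in b}$. All the functions involved are continuous, so for every $j$ we have
$$|\varphi(G_j^+)(p)-\varphi(G_j^-)(p)|\leq2/j\quad\text{and}\quad G_j^+(p)-G_j^-(p)=2.$$
On $S\cup F$, the differences $G_j^+-G_j^-=2\sum_{l\in b,\,l\geq j}d_l$ tend to $0$ pointwise as $j\to\infty$. By (S1) and Fact \ref{support}, $\varphi(G_j^+)-\varphi(G_j^-)\to0$ pointwise on $S\cup F'$. Thus, for any $k$, the pair $G_j^+,G_j^-$ satisfies \eqref{wk} with $x=p$ once $j$ is large. We conclude that $w_k(p)\geq2$ for every $k$, contrary to Claim 1.
\end{proof}

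\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is immediate from Theorem \ref{main}.

A proper closed linear subspace of $C_p(K)$ is contained in a closed hyperplane $E$, and $E\times\RR$ is linearly homeomorphic to $C_p(K)$. A uniform embedding of $C_p(K)$ into $E$ would therefore give a uniform embedding of $C_p(K)\times\RR$ into $C_p(K)$. This proves (b).

A continuous injection defined on a compact space is a uniform embedding. If the map $\Phi$ in (c) were one-to-one, its restriction to the pairs $(f,t)$ with $f$ continuous would contradict Theorem \ref{main} for $m=1$ and $n=0$.
\end{proof}

\begin{remark}
The theorem of \cite{M} excludes continuous linear \textit{surjections} of $C_p(X)$ onto $C_p(X)\times\RR$. That form of the result has no uniform counterpart. Indeed, for nonempty $X$ we can write $C_p(X)=E\times\RR$, and there is a uniformly continuous map of $\RR$ onto $\RR^2$. This is why Theorem \ref{main} is stated for embeddings.
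\end{remark}

Our proof uses the full strength of Theorem \ref{space}, and we do not know whether information about linear operators alone would suffice.

\begin{question}
Let $L$ be a compact space such that $C_p(L)$ is uniformly homeomorphic to $C_p(L)\times\RR$. Must the Banach space $C(L)$ be isomorphic to its hyperplanes?
\end{question}

The Borsuk--Ulam theorem gives only an inequality between dimensions. A positive answer to the next question would need a finer invariant.

\begin{question}
Is there a compact space $L$ such that $C_p(L)$ is uniformly homeomorphic to $C_p(L)\times\RR^2$ but not to $C_p(L)\times\RR$?
\end{question}

\end{document}
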